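\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,array}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\La}{\mathfrak a}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lso}{\mathfrak{so}}
\newcommand{\Lsp}{\mathfrak{sp}}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Ent}{\mathsf H}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Contact actions of higher-rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least dimension of a closed contact manifold on which a
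lattice in a simple Lie group $G$ of real rank at least two acts by smooth
contactomorphisms without preserving a Riemannian metric: it is the dimension
of a projectivized minimal nilpotent orbit of $G$. We also obtain the optimal
dimension bounds for the finiteness of contact and of symplectic actions.
\end{abstract}

\maketitle

\section{Introduction}

In his address to the 1986 International Congress, Zimmer raised the problem
of finding the closed manifolds, and first of all the dimensions, in which a
lattice of higher rank can act preserving a given geometric
structure~\cite{Z}. We solve the dimension problem for contact structures, and
its finiteness version for symplectic structures.

Throughout, $G$ is a connected simple Lie group with finite center and real
rank at least $2$, $\Lg$ is its Lie algebra, $\Gamma\subset G$ is a lattice,
uniform or not, and $M$ is a closed manifold. All actions are $C^\infty$. A
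\emph{contact structure} on $M$ is a hyperplane field $\D$, not necessarily
coorientable, whose Levi form $\Lambda^2\D\to TM/\D$ is nondegenerate. We call
an action \emph{contact} if it preserves $\D$, and \emph{isometric} if it
preserves some Riemannian metric.

Alekseevsky described homogeneous contact manifolds in terms of coadjoint
orbits~\cite{A}, and Alekseevsky and Gorodski used this description to
classify the semisimple symmetric contact spaces~\cite{AG}. It has two
classes, and each of them produces actions of lattices:
\begin{enumerate}
\item[1.] (\emph{Conical type}.) $\Gamma$ acts through $G$ on the
projectivization of a nilpotent orbit in $\Lg$.
\item[2.] (\emph{Non-conical type}.) If $\Gamma$ has a homomorphism with dense
image in a compact simple group, then it acts on a circle bundle over an
adjoint orbit of that group.
\end{enumerate}
We show that no contact action of a lattice does better than these examples.

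Let us recall what is known. Denote by $v$ the least codimension of a proper
parabolic subalgebra of $\Lg$. Zimmer's conjecture asserts that all actions in
dimension less than $v$ are isometric. Brown, Fisher and Hurtado proved it for
split groups, including dimension $v$ when a volume is preserved, and obtained
a smaller bound for the other groups~\cite{BFH1,BFH2}. An, Brown and Zhang
reached $v$ for the complex groups and several other families~\cite{ABZ}.
Pecastaing obtained sharper restrictions for conformal actions~\cite{Pe}, and
Polterovich excluded symplectic actions of non-uniform lattices under
topological assumptions on $M$~\cite{Po}. For general contact or symplectic
manifolds, the best bounds we know of are those of~\cite{BFH1,BFH2,ABZ}, which
make no use of the structure beyond a volume form. The optimal contact bound
equals $v$ for a few families, such as $\Lsp_{2n}\R$, but in general it lies
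beyond the range of Zimmer's conjecture. It is $2n-3$ instead of $n-1$ for
$\Lsl_n\R$, $8n-9$ instead of $4n-4$ for $\Lsl_n\Q$, and $2n-7$ instead of
$n-2$ for $\Lso_{p,q}$ with $n=p+q\geq7$.

\subsection{Summary of results and methods}

Let $d=d(\Lg)$ be the least dimension of a nonzero nilpotent orbit in $\Lg$.

\begin{thm}\label{main1}
Every contact action of $\Gamma$ on a closed manifold of dimension less than
$d-1$ is isometric. The bound is optimal for every $\Gamma$: the
projectivization of a nilpotent orbit of dimension $d$ is a closed contact
manifold on which the action of $\Gamma$ is not isometric.
\end{thm}

Let $\Lg_u$ be the compact real form of a simple factor of $\Lg\otimes\C$, and
let $d_u$ be the least dimension of a nonzero adjoint orbit in $\Lg_u$.

\begin{thm}\label{main2}
Every contact action of $\Gamma$ on a closed manifold of dimension less than
$\min\{d-1,d_u+1\}$ has finite image. For each $\Lg$, some lattice has an
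infinite contact action in exactly this dimension.
\end{thm}

Table~1 covers the absolutely simple algebras, up to the low-dimensional
isomorphisms. For a complex simple algebra, $d$ is twice the value for the
split form and $d_u$ is unchanged.

{\footnotesize
\[\begin{array}{|c|c|c||c|c|c|}
\hline
\Lg&d&d_u&\Lg&d&d_u\\
\hline
\Lsl_n\R,\ \mathfrak{su}_{p,n-p}&2n-2&2n-2&EI,\ EII,\ EIII&22&32\\
\Lsl_n\Q&8n-8&4n-2&EIV&32&32\\
\Lso_{p,n-p}\ (n\geq7)&2n-6&2n-4&EV,\ EVI,\ EVII&34&54\\
\Lso^*_{2n}&4n-6&4n-4&EVIII,\ EIX&58&114\\
\Lsp_{2n}\R&2n&4n-2&FI&16&30\\
\Lsp_{p,n-p}&4n-2&4n-2&G&6&10\\
\hline
\end{array}\]
\begin{center}
\textsc{Table 1: Minimal orbits for real rank at least two}
\end{center}
}

Let $s$ be the least dimension of a nontrivial real symplectic representation
of $\Lg$.

\begin{thm}\label{main3}
Let $\Gamma$ act on $M$ preserving a symplectic form. If
$\dim M<\min\{2v,s\}$, then the action is isometric. If
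$\dim M<\min\{d_u,s\}$, then it has finite image. For each $\Lg$, some lattice
has an infinite symplectic action in dimension $\min\{d_u,s\}$.
\end{thm}

For instance, a lattice in $\mathrm{SL}_n\R$, $n\geq3$, has only finite
contact actions below dimension $2n-3$, where it acts on
$\mathbb P(T^*\R P^{n-1})$, and only finite symplectic actions below
dimension~$2n-2$.

The guiding idea is taken from~\cite{AG}. There a nilpotent element $e$ gives
both the contact form and a gradation, the Levi form pairs the components
whose degrees have a fixed sum, and this pairing controls the possible
gradations. For a lattice there is no Lie algebra of vector fields to grade.
We use instead the Lyapunov decomposition for a measure on the suspension of
the action. The Levi form then pairs the exponents whose sum is the exponent
$\chi$ of $TM/\D$. In the main case $\chi$ is a root, and we compare the Levi
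form with the symplectic form of the orbit of a root vector. Otherwise a count
of roots gives the bound, apart from a short list of cases, which we exclude
using the Levi factor of the stabilizer of the measure.

For this comparison, the roots outside that stabilizer must occur as exponents
with their full multiplicities. Brown, Rodriguez Hertz and Wang showed that
such a root is positively proportional to an exponent~\cite{BRW2}, and
one-dimensional coarse Lyapunov spaces are analyzed in~\cite{ABZ}. We prove
the statement we need in Section~\ref{sec:roots}, by adapting the commutator
method of Einsiedler and Katok~\cite{EK}. The entropy argument in
Lemma~\ref{holonomy} is modelled on the invariance principle of Ledrappier and
Avila--Viana~\cite{L,AV}. The idea of applying cocycle superrigidity to a Levi
factor comes from~\cite{ABZ}.

\section{Adjoint orbits and the homogeneous examples}

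Fix a maximal $\R$-split abelian subalgebra $\La\subset\Lg$ and put
$A=\exp\La$. We denote by $\Lg_\beta$ the restricted root spaces, by $m_\beta$
their dimensions, by $\Lg_0$ the centralizer of $\La$, and by $B$ the Killing
form. We fix an ordering of the roots, and write $\lambda(a)$ for
$\lambda(\log a)$. The dimension of the orbit of $\xi\in\Lg$ is the rank of
the form $\omega_\xi=B(\xi,[\cdot,\cdot])$.

\subsection{Orbits of conical type}\label{sub:conical}
Let $\tilde\alpha$ be the highest root. A nonzero $e\in\Lg_{\tilde\alpha}$
belongs to an $\Lsl_2$-triple $(h,e,f)$ in which $h$ is the coroot of
$\tilde\alpha$. The gradation by the eigenvalues of $\mathrm{ad}_h$ has depth
$2$, so the orbit of $e$ has dimension $\dim\Lg^1+2\dim\Lg^2$. The next lemma
also holds in real rank one.

\begin{lem}\label{orbits}
Every nonzero adjoint orbit has dimension at least $d$, and
$d=\sum_{\beta>0}m_\beta\,\beta(h)$. Moreover $d\leq2v$ and $d\leq s$.
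\end{lem}

\Pf Some conjugate of a given $\xi\neq0$ has a nonzero component $e$ in
$\Lg_{\tilde\alpha}$. Applying elements of $A$, we see that $e$ is a limit of
multiples of conjugates of $\xi$. Hence $\rk\omega_\xi\geq\rk\omega_e$, which
proves the first sentence. A proper parabolic subalgebra is isotropic for
$\omega_\xi$ when $\xi$ lies in its nilradical, so $d\leq2v$. The moment map
of a nontrivial symplectic representation is equivariant and nonzero, so
$d\leq s$. \EPf

Let $\mathcal O$ be a nilpotent orbit of dimension $d$. Then
$\mathbb P\mathcal O\subset\mathbb P\Lg$ has dimension $d-1$ and carries an
invariant contact structure~\cite[\S2.1]{AG}. It is compact, since the
boundary of $\mathcal O$ consists of orbits of smaller dimension. By
Furstenberg's lemma and Borel's density theorem, $\Gamma$ preserves no
probability measure on $\mathbb P\Lg$. So its action on $\mathbb P\mathcal O$
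is not isometric.

\subsection{Orbits of non-conical type}\label{sub:nonconical}
Let $G_u$ be the simply connected group with Lie algebra $\Lg_u$. Its adjoint
orbits are the complex flag manifolds, so $d_u\leq2v$. If $G_u/K$ is an orbit
of dimension $d_u$, then $G_u/[K,K]$ is a homogeneous contact manifold of
dimension $d_u+1$~\cite{BW,A}. Some lattice in $G$ has a homomorphism with
dense image in $G_u$: one takes a form over a number field which is compact at
all the remaining infinite places~\cite{BH}. This gives infinite symplectic
and contact actions in dimensions $d_u$ and $d_u+1$.

\begin{lem}\label{isometric}
Let $\Gamma$ act isometrically on $M$ with infinite image. If the action is
symplectic, then $\dim M\geq d_u$. If it is contact, then $\dim M\geq d_u+1$.
\end{lem}

\Pf The closure of the image is a compact Lie group preserving the structure.
By Margulis' superrigidity theorem its Lie algebra contains $\Lg_u$
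(see~\cite[\S2.3]{BFH1}). In the symplectic case $G_u$ therefore has a nonzero
equivariant moment map, whose image contains a nonzero orbit. In the contact
case the same holds on the symplectization $\D^\perp\setminus0\subset T^*M$,
where the moment map is homogeneous of degree one. Its image contains the cone
over a compact orbit. Thus $\dim M+1\geq d_u+1$, and the inequality is strict
by parity. \EPf

\section{The suspension of a lattice action}

This section collects known results. Given an action of $\Gamma$ on $M$, the
group $G$ acts on the bundle $X=(G\times M)/\Gamma$ over $G/\Gamma$ and on its
vertical tangent bundle $E$. We use the norms of~\cite[\S2]{BRW2}. The
logarithms of the fiberwise $C^k$-norms of elements of $G$ then have finite
moments for every measure projecting to Haar measure, so Oseledets' and
Pesin's theories apply. If such a probability measure is $A$-invariant and
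ergodic, we have the Lyapunov decomposition
$E=\bigoplus_{\lambda\in\La^*}E^\lambda$. The $\lambda$ with $E^\lambda\neq0$
are its \emph{exponents}.

\begin{thm}[\cite{BFH1,BFH2,ABZ}]\label{measure}
If the action is not isometric, then there is an ergodic $A$-invariant
probability measure on $X$ which projects to Haar measure, has a nonzero
exponent, and is invariant under $\exp\Lg_\beta$ for all $\beta<0$.
\end{thm}

Indeed, \cite[Thm.~2.4]{BFH1} and \cite[Thm.~D]{BFH2} give the first two
properties. By \cite[\S1.1 and \S3]{ABZ} the measure can be taken invariant
under a minimal parabolic subgroup. One then passes to an $A$-ergodic
component, using the theorems of Mautner and Moore.

In the rest of this section and in the next, $\mu$ is any ergodic
$A$-invariant probability measure projecting to Haar measure, $H\subset G$ is
its stabilizer and $\Lh$ is the Lie algebra of $H$. We call $a\in A$
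\emph{generic} if its nontrivial powers are ergodic and no nonzero functional
in the group generated by the roots and exponents vanishes at $a$. Generic
elements are dense~\cite{PS}. The symbol $X_0$ denotes a conull set, which we
shrink when necessary.

\subsection{Laminations and entropy}
A \emph{ray} is a half-line $\R_{>0}\lambda$, where $\lambda$ is a root or a
nonzero exponent. A \emph{sector} $I$ is the set of all rays in the convex
cone spanned by two non-opposite, possibly equal, rays, called its
\emph{extreme} rays. We say that $a$ \emph{contracts} $I$ if the functionals
in $I$ are negative at $a$, and then that $a^{-1}$ \emph{expands} $I$. Let
$\Lu^I$ be the sum of the root spaces belonging to $I$, and $U^I=\exp\Lu^I$.
Intersecting fiberwise stable manifolds, we obtain a measurable lamination
$F^I$ tangent to the sum of the $E^\lambda$ belonging to $I$. The
corresponding intersection of stable manifolds in $X$ is
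\[ W^I(x)=U^I\cdot F^I(x)\cong U^I\times F^I(x), \]
and $F^I(ux)=uF^I(x)$ for $u\in U^I$. For $y\in W^I(x)$ we define the
\emph{displacement} $\delta(x,y)\in U^I$ by $y\in\delta(x,y)F^I(x)$. Then
$\delta(x,z)=\delta(y,z)\delta(x,y)$.

We denote by $\nu^I_x$ the leafwise measure of $\mu$ on $W^I(x)$. It is a
Radon measure, always considered up to a positive factor. We may assume that,
for $x\in X_0$, it depends only on the leaf and is carried by $X_0$.

Let $a$ be generic and expand one of these laminations $W$. A measurable
partition $\eta$ is \emph{adapted} to $W$ if $a^{-1}\eta$ refines $\eta$ and,
for almost every $x$, the atom $\eta(x)$ is a relatively compact neighborhood
of $x$ in $W(x)$ and every compact subset of $W(x)$ lies in some
$(a^n\eta)(x)$. Such partitions exist, and the conditional entropy
$h(a\,|\,W)=\Ent(a^{-1}\eta\,|\,\eta)$ is finite and independent of
$\eta$~\cite{LS,BRW1}. If $a$ expands the sector $I$, respectively the ray
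$\rho$, then
\begin{align}
h(a\,|\,W^I)&=\textstyle\sum_{\tau\in I}h(a\,|\,W^\tau),\label{additive}\\
h(a\,|\,W^\rho)&=h(a\,|\,F^\rho)+\log\det(\Ad_a|_{\Lu^\rho}).\label{AR}
\end{align}
These are the product structure of entropy and the coarse Abramov--Rohlin
formula, \cite[Cor.~13.2 and Thm.~13.6]{BRW1}; see~\cite{BRW2} for their
application to $X$.

\subsection{Normal forms}
Let $\E^I$ be a fixed $\La^*$-graded vector space with the same graded
dimensions as $TF^I$. We regard $\V^I=U^I\times\E^I$ as a graded vector space
by means of exponential coordinates. A polynomial map between graded spaces is
\emph{graded} if it commutes with the operators
$\bigoplus_\lambda e^{\lambda(a)}$, $a\in A$. If $f\in A$ contracts $I$, we
give the coordinates on the $\lambda$-component the \emph{weight}
$-\lambda(f)>0$. A polynomial map is \emph{subresonant} for $f$ if each of its
coordinates of weight $w$ is a sum of monomials of weight at most $w$,
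constants included. Such maps have bounded degree, and the invertible ones
form a Lie group.

\begin{prop}[cf.~\cite{KS,Me}]\label{normal}
For each sector $I$ there is a measurable family of diffeomorphisms
$\phi^I_x:\E^I\to F^I(x)$ with $\phi^I_x(0)=x$ which, together with the charts
$\Phi_x(u,z)=u\,\phi^I_x(z)$ of $W^I(x)$, has the following properties almost
everywhere.
\begin{enumerate}
\item[(i)] If $J\subset I$ is a sector and $g\in Z_H(A)$, then
$(\phi^I_{gx})^{-1}\circ g\circ\phi^J_x$ is a graded automorphism of $\E^J$.
\item[(ii)] Let $a\in A$ and $n\to\pm\infty$. The jets of any fixed order of
$\Phi_{a^nx}^{\pm1}$ at the base point are bounded by $e^{o(n)}$. The
coefficients of the $\lambda$-component of $\Phi_{a^nx}^{-1}\circ a^n\circ\Phi_x$
are bounded by $e^{n\lambda(a)+o(n)}$.
\item[(iii)] For $x$, $y\in X_0$ in one $W^I$-leaf, $\Phi_x^{-1}\circ\Phi_y$
is subresonant for every $f$ contracting $I$.
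\end{enumerate}
\end{prop}

\Pf We explain how this follows from~\cite{KS}, which requires only tempered
bounds on derivatives. Let $f$ be generic and contract $I$. In this proof we
also allow $I$ to be the set of all rays contracted by $f$. By
\cite[Thm.~2.3 and Cor.~2.4]{KS}, there are smooth charts of the leaves of
$F^I$ in which $A$ acts by subresonant maps. The polynomial functions of
bounded weight thus form an invariant subquotient of a bundle of fiberwise
jets. Take as new coordinates the functions of least norm in its Oseledets
subspaces which lift orthonormal bases of the spaces $(E^\lambda_x)^*$. Then
$A$ acts by graded maps. The multiplicative ergodic theorem gives~(ii), since
an equivariant isomorphism between log-integrable cocycles is tempered.

The map $\psi_x$ in (i) satisfies
$\psi_x=(P_n')^{-1}\circ\psi_{f^nx}\circ P_n$, where $P_n$, $P_n'$ are the
graded maps representing $f^n$. Consider a coordinate of $\psi_x$ of weight
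$w$. Let $n\to+\infty$ along returns to a set where $\psi$ is bounded in $C^k$
on the unit ball, with $k$ large. By (ii), the Taylor terms of weight greater
than $w$ and the remainder tend to zero. So the coordinate is a polynomial of
weight at most $w$, and letting $n\to-\infty$ eliminates the terms of smaller
weight. Since $f$ is generic, $\psi_x$ is graded. Hence its image is $\E^J$.

The same argument shows that, on the full stable manifolds of $f$ in $X$, our
charts agree with those of~\cite{KS} up to subresonant maps. There (iii) is
\cite[Thm.~2.5(iv)]{KS}. It passes to sectors by~(i), and to non-generic $f$
by density. \EPf

Note that the transition maps have the form
\begin{equation}\label{transition}
\Phi_x^{-1}\circ\Phi_y(u,z)=(u\,\delta(x,y),\,P(z)).
\end{equation}

\section{Root spaces inside the Lyapunov decomposition}\label{sec:roots}

The aim of this section is the following proposition.

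\begin{prop}\label{subquotient}
Let $\beta$ be a root with $\Lg_\beta\cap\Lh=0$. Then $X\times\Lg_\beta$, with
the adjoint action on the fiber, is a $Z_H(A)$-equivariant measurable
subquotient of $E^\beta$. In particular $\rk E^\beta\geq m_\beta$.
\end{prop}

\subsection{Two properties of the leafwise measures}
Let $\rho$ be an extreme ray of a sector $I\neq\{\rho\}$ and let
$J=I\setminus\{\rho\}$, so that $\V^I=\V^\rho\times\V^J$. Apply
Proposition~\ref{normal}(iii) with $f$ so close to $\ker\rho$ that all weights
of $\V^\rho$ are smaller than those of $\V^J$. The transition maps then
preserve the fibration $\V^I\to\V^\rho$. Therefore, in the chart $\Phi_x$ and
for $y\in X_0\cap W^I(x)$, the leaf $W^J(y)$ is a fiber, and $W^\rho(y)$ is
the graph of a polynomial map $\V^\rho\to\V^J$ of bounded degree. Sliding
along the fibers defines the \emph{holonomy} $W^\rho(x)\to W^\rho(y)$.

\begin{lem}\label{holonomy}
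For $x$, $y$ in a conull set and in one $W^I$-leaf, the holonomy takes
$\nu_x^\rho$ to $\nu_y^\rho$.
\end{lem}

\Pf \emph{Step 1: product coordinates.} Let $\hat W(x)$ be the union of the
leaves $W^\rho(y)$, $y\in X_0\cap W^I(x)$. For $z\in\hat W(x)$ put
$\kappa_x(z)=(b,\sigma)$, where $b$ is the $\V^\rho$-component of
$\Phi_x^{-1}(z)$ and $\sigma$ is the polynomial whose graph is the
$W^\rho$-leaf through $z$. Thus $\kappa_x$ takes values in a product of two
finite-dimensional spaces, which we endow with the maximum norm. A subset of
$\hat W(x)$ is \emph{bounded} if $\kappa_x$ is bounded on it. A map
$(b,b')\mapsto(P_1(b),P_2(b,b'))$ of $\V^I$ acts on these coordinates by
\begin{equation}\label{graph}
(b,\sigma)\mapsto\big(P_1(b),\ P_2(\cdot,\sigma(\cdot))\circ P_1^{-1}\big).
\end{equation}
Choose a generic $f$ contracting $I$ for which the weights of $\V^\rho$ are
sufficiently small compared with those of $\V^J$. The degrees in~(\ref{graph})
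are bounded independently of $f$. So Proposition~\ref{normal}(ii) gives
$\epsilon>0$ such that $\kappa_{f^nx}(f^nz)=O(e^{-2\epsilon n})$ as
$n\to+\infty$, uniformly for $z$ in bounded sets.

\emph{Step 2: plaques.} Take a partition $\eta$ adapted to $W^I$ for
$a=f^{-1}$. Choose measurably a point $c\in X_0$ in almost every atom, and put
$\kappa=\kappa_c$ on that atom. By a countable exhaustion we find a point
$\kappa_0$, a radius $r_0$ and a measurable union $\Omega$ of atoms such that:
\begin{itemize}
\item each atom in $\Omega$ contains all $z\in\hat W(c)$ with
$|\kappa_c(z)-\kappa_0|<2r_0$;
\item the jets of $\Phi_c^{\pm1}$ of a fixed large order are uniformly bounded
on these atoms;
\item $\Lambda_r=\{z\in\Omega:|\kappa(z)-\kappa_0|<r\}$ has positive measure
for $r=r_0$.
\end{itemize}
Let $K\ni x$ be bounded. For large $n$, the set $f^nK$ lies in one atom. If
this atom is in $\Omega$, then the polynomials
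$(\Phi_c^{-1}\circ\Phi_{f^nx})^{\pm1}$ have coefficients at most $e^{o(n)}$,
because they are determined by their jets at $f^nx$. By~(\ref{graph}) and
Step~1, $\kappa$ then varies by less than $e^{-\epsilon n}$ on $f^nK$. By
Fubini's theorem we can choose $r\in(r_0,2r_0)$ with
\[ \sum_{n>0}\mu\big\{z\in\Omega:\ \big||\kappa(z)-\kappa_0|-r\big|\leq
e^{-\epsilon n}\big\}<\infty. \]
Put $\Lambda=\Lambda_r$, and call its intersections with the atoms
\emph{plaques}. The Borel--Cantelli lemma gives:
\begin{itemize}
\item[$(*)$] for almost every $x$, every bounded $K\ni x$ and all large $n$,
the set $f^nK$ either lies in a plaque or misses $\Lambda$.
\end{itemize}
Keep only those plaques $K$ for which this alternative holds for all
$n\geq N$, where $N$ is so large that their union has positive measure. Call
this union $\Lambda$ again, and replace $f$ by $f^N$. Then $(*)$ still holds.
Moreover the first return map $T$ of $f$ to $\Lambda$ has constant return time
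on each plaque, and maps it into a plaque.

\emph{Step 3: entropy.} Let $\zeta$ be the partition of $\Lambda$ into
plaques. It is refined by $\zeta_n=T^n\zeta$, and by the partitions $\zeta^J$
and $\zeta^\rho$ of the plaques according to the values of $b$ and of
$\sigma$. Each atom $Q$ of $\zeta_n$ is a rectangle: there is an open set
$O_Q\subset\V^\rho$ such that every $W^\rho$-leaf which meets $Q$ meets it
exactly in its part over $O_Q$. Hence the sets $O_Q$ of the atoms meeting a
given atom of $\zeta^\rho$ are pairwise disjoint.

We work with the normalized restriction of $\mu$ to $\Lambda$. The entropies
of $\zeta_n$ conditioned on $\zeta$, $\zeta^J$, $\zeta^\rho$ equal
$n\,h(f^{-1}|\,W)/\mu(\Lambda)$ for $W=W^I$, $W^J$, $W^\rho$, respectively.
Indeed, each information function is nonnegative, and differs by a
$T$-coboundary from the information function of $\eta$ along $W$ summed over
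$n$ consecutive excursions. A coboundary bounded below by an integrable
function has integral zero, so Kac's formula applies. By~(\ref{additive}),
\begin{equation}\label{equality}
\Ent(\zeta_n|\zeta)-\Ent(\zeta_n|\zeta^J)=\Ent(\zeta_n|\zeta^\rho).
\end{equation}
Let $R$, $Q$, $L$ be the atoms of $\zeta$, $\zeta_n$, $\zeta^\rho$ through a
variable point, and let $p_R$, $p_Q$, $p_L$ be the conditional distributions
of $b$ on them. The left side of~(\ref{equality}) is the mutual information of
$b$ and $\zeta_n$ given $\zeta$, that is, the mean of the relative entropy
$D(p_Q\|p_R)$. Now
\[ \int D(p_Q\|p_R)\geq-\int\log p_R(O_Q)\geq-\int\log p_L(O_Q)
=\Ent(\zeta_n|\zeta^\rho). \]
The first inequality holds because $p_Q$ is carried by $O_Q$. The second is
Gibbs' inequality on each $L$, where $\sum_Qp_R(O_Q)\leq1$ by disjointness.
By~(\ref{equality}) it is an equality, so $p_L(O_Q)=p_R(O_Q)$ almost surely,
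for all $n$. The diameters of the $O_Q$ tend to zero by Step~2. Thus $p_L=p_R$
almost surely, which is the assertion of the lemma inside a plaque.

Finally, let $x$, $y$ be typical points of one $W^I$-leaf. Apply $(*)$ to the
union of the parts of $W^\rho(x)$ and $W^\rho(y)$ over an arbitrarily large
ball, with $n$ such that $f^nx\in\Lambda$, and pull back by $f^n$. \EPf

\begin{lem}\label{nondegenerate}
Let $\rho$ be a ray containing a root. For almost every $x$ and every proper
algebraic subset $V\subset U^\rho$, we have $\nu^\rho_x(V\cdot F^\rho(x))=0$.
\end{lem}

\Pf Let $a$ be generic and expand $\rho$. Let $\eta$ be the pullback of a
partition of $G/\Gamma$ adapted to the $U^\rho$-orbits, and let $\xi$ refine
$\eta$ and be adapted to $W^\rho$. Write $\eta_n=a^{-n}\eta$ and
$\xi_n=a^{-n}\xi$. The chain rule gives
\[ n\,h(a\,|\,W^\rho)=\Ent(\xi_n|\xi)=\Ent(\eta_n|\xi)+
\sum_{j=1}^n\Ent(\xi_1|\xi\vee\eta_j), \]
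and the terms of the sum tend to $h(a\,|\,F^\rho)$. By~(\ref{AR}),
$\Ent(\eta_n|\eta)-\Ent(\eta_n|\xi)=o(n)$. This difference is the integral of
the relative entropy $D_n(x)\geq0$ of the conditional measure $\mu_x^\xi$ with
respect to $\mu_x^\eta$ on the partition $\eta_n$. For a small $c>0$, the
atoms of $\eta_n$ whose diameter along $U^\rho$ exceeds $e^{-cn}$ have total
measure tending to zero. So along a subsequence, for almost every $x$, their
$\mu_x^\xi$-measure tends to zero and $D_n(x)=o(n)$.

Let $Z_n$ be the union of the other atoms in $\eta(x)$ which meet
$V\cdot F^\rho(x)$. Since $\mu_x^\eta$ projects to the normalized Haar measure
of a bounded set, $\mu_x^\eta(Z_n)=O(e^{-cn})$. The inequality
$-\mu_x^\xi(Z_n)\log\mu_x^\eta(Z_n)\leq D_n(x)+\log2$ now gives
$\mu_x^\xi(V\cdot F^\rho(x))=0$. Applying powers of $a$, we exhaust the
leaf. \EPf

\subsection{Symmetries of the leafwise measures}
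We may assume that both lemmas hold on $X_0$, for all sectors. Fix a ray
$\rho$ containing a root, and let $\mathcal P$ be the group of invertible
subresonant maps of $\E^\rho$. The Lie group
$\mathcal G=U^\rho\times\mathcal P$ acts on $\V^\rho$, the first factor by
right translations. By~(\ref{transition}) it contains the transition maps, and
it is normalized by the maps representing $Z_H(A)$. Let $\hat\nu_x$ be
$\nu_x^\rho$ read in the chart $\Phi_x$, and let
$\mathcal G_x\subset\mathcal G$ be the closed subgroup preserving $\hat\nu_x$
up to a factor. The tangent space to the $\mathcal G_x$-orbit of the origin
defines a measurable $Z_H(A)$-invariant family of subspaces
\[ \mathcal T_x\subset T_xW^\rho(x)\subset\Lu^\rho\oplus E_x. \]

An $A$-equivariant family of subspaces of $\Lg$ is constant almost everywhere,
because the recurrent points of $A$ in a Grassmannian are fixed. So the
projection of $\mathcal T_x$ to $\Lu^\rho$ is a fixed subalgebra $\Lu'$. The
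projection of $\mathcal G_x$ to $U^\rho$ is a countable union of cosets of
$U'=\exp\Lu'$.

\begin{lem}\label{onto}
$\Lu'=\Lu^\rho$.
\end{lem}

\Pf For $x$, $y\in X_0$, write $x\approx y$ if an element of
$\{1\}\times\mathcal P$ takes $\hat\nu_x$ to $\hat\nu_y$. This equivalence
relation has two properties.
\begin{enumerate}
\item[(a)] If $y\in W^\tau(x)$ for a ray $\tau\neq\pm\rho$, then $x\approx y$.
Indeed, by~(\ref{transition}) and Proposition~\ref{normal}(i), the holonomy in
the sector spanned by $\rho$ and $\tau$ is represented by an element of
$\{1\}\times\mathcal P$, and Lemma~\ref{holonomy} applies.
\item[(b)] If $y\in W^\rho(x)$ and $x\approx y$, then $\delta(x,y)$ lies in
the projection of $\mathcal G_x$. This follows by composing with the
transition map.
\end{enumerate}

Let $\gamma$, $\gamma'$ be linearly independent roots with
$\gamma+\gamma'\in\rho$, and let $I_0$ be the sector they span. List its rays
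other than $\rho$ as $\tau_1,\dots,\tau_k$, with $\gamma\in\tau_1$ and
$\gamma'\in\tau_2$, in such a way that $\tau_i$ is extreme in $I_{i-1}$, where
$I_i=I_{i-1}\setminus\{\tau_i\}$. Fix $x_0\in X_0$. Choose random points
successively,
\[ x'\in W^{\tau_1}(x_0),\quad y_0\in W^{\tau_2}(x'),\quad
x_i\in W^{\tau_i}(x_{i-1})\quad(1\leq i\leq k), \]
each according to a probability measure equivalent to the leafwise measure,
with $(x',y_0)$ independent of $(x_1,\dots,x_k)$. Let $y_i$ be the image of
$x_i$ under the holonomy $W^{\tau_i}(x_{i-1})\to W^{\tau_i}(y_{i-1})$ in the
sector $I_{i-1}$. By Lemma~\ref{holonomy} and induction, almost surely all
these points lie in $X_0$ and $y_i\in W^{I_i}(x_i)$. By (a) we have
$x_k\approx y_k$. By (b), $\delta(x_k,y_k)$ lies in a countable union of
cosets of $U'$ which depends only on $x_k$.

Put $u=\delta(x_0,x')$, $u'=\delta(x',y_0)$, $w_i=\delta(x_{i-1},x_i)$ and
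$\delta_i=\delta(x_i,y_i)$. Let $q_i:U^{I_{i-1}}\to U^{\tau_i}$ be the
projection with kernel $U^{I_i}$. Since
$\delta_i\in U^{I_i}\cap U^{\tau_i}\delta_{i-1}w_i^{-1}$, we have
\[ \delta_0=u'u,\qquad
\delta_i=w_i\,q_i(\delta_{i-1})^{-1}\,\delta_{i-1}\,w_i^{-1}. \]
Thus $\delta_k=\Theta(w;u,u')$ for a polynomial map $\Theta$ with
$\Theta(w;1,1)=1$. By Lemma~\ref{nondegenerate}, the distributions of $(u,u')$
and of $w$ give no mass to proper algebraic subsets. For almost every choice
of $x_1,\dots,x_k$, the map $\Theta(w;\cdot,\cdot)$ takes values in a single
coset of $U'$ with positive probability. It then does so identically, and the
coset is $U'$. As this holds for almost every $w$, it holds for all $w$.
Taking $w=1$, $Y\in\Lg_\gamma$ and $Y'\in\Lg_{\gamma'}$, we get
\[ \log\Theta(1;\exp\epsilon Y,\exp\epsilon Y')=
\epsilon^2[Y',Y]+O(\epsilon^3)\in\Lu'. \]
Hence $[\Lg_\gamma,\Lg_{\gamma'}]\subset\Lu'$.

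Finally, let $\mathfrak v$ be the sum of the root spaces for the roots outside
$\pm\rho$. It is nonzero because the real rank is at least $2$. The subspace
$\mathfrak v+[\mathfrak v,\mathfrak v]$ is an ideal, so it equals $\Lg$.
Therefore the brackets above span $\Lu^\rho$. \EPf

\textit{Proof of Proposition~\ref{subquotient}.}
Let $\rho$ be the ray of $\beta$. Being $A$-invariant, $\mathcal T$ is the sum
of its Lyapunov components. By Lemma~\ref{onto}, the component
$\mathcal T^\beta\subset\Lg_\beta\oplus E^\beta$ projects onto $\Lg_\beta$. It
remains to see that it projects injectively to $E^\beta$. The kernel
$\mathcal T_x\cap\Lg_\beta$ is constant, and we show that each $Y$ in it
belongs to $\Lh$.

In the chart $\Phi_x$, the flow $\exp tY$ acts by left translations on
$U^\rho$, so it commutes with $\mathcal G_x$. At $\hat\nu_x$-almost every
point $z$ it is tangent to the orbit $\mathcal G_xz$. Hence
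$\exp(tY)z=\exp(tY_z)z$ for some $Y_z$ in the Lie algebra of $\mathcal G_x$,
and so $\exp(tY)gz=g\exp(tY_z)z$ for $g\in\mathcal G_x$. By Fubini's theorem,
a set $Z$ is $\hat\nu_x$-null if and only if $\{g\in\mathcal G_x:gz\in Z\}$ is
Haar-null for almost every $z$. Right translations preserve Haar-null sets, so
the flow preserves the measure class of $\hat\nu_x$. It therefore preserves
that of $\mu$, and $t\mapsto(\exp tY)_*\mu$ is continuous in total variation.
But $\|(\exp tY)_*\mu-\mu\|$ does not change when $t$ is multiplied by
$e^{\beta(a)}$, $a\in A$. So it vanishes. \EPf

\section{The gradation associated with a contact action}

Consider a non-isometric action of $\Gamma$, and let $\mu$ be given by
Theorem~\ref{measure}. Let $S$ be the set of roots $\beta$ with
$\Lg_\beta\not\subset\Lh$; they are all positive. For a set of roots,
$|\cdot|$ denotes the sum of the multiplicities.

If $\beta>0$ and $0\neq Y\in\Lg_\beta\cap\Lh$, then
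$\Lg_\beta=\mathrm{ad}_Y^2\,\Lg_{-\beta}\subset\Lh$ by the theory of
$\Lsl_2$-triples. So $\Lg_0+\Lh$ is a parabolic subalgebra of codimension
$|S|$, and Proposition~\ref{subquotient} applies to all $\beta\in S$:
\begin{equation}\label{multiplicity}
\rk E^\beta\geq m_\beta\qquad(\beta\in S).
\end{equation}

\subsection{The pairing of exponents}
Now let the action be contact. We write $\D$ also for the induced subbundle of
$E$. Let $\chi$ be the exponent of the line bundle $\ell=E/\D$. The Levi form
is invariant, so it is a perfect pairing
$\D^\lambda\times\D^{\chi-\lambda}\to\ell$ for each $\lambda$. Put
$n(\lambda)=\rk E^\lambda$ for $\lambda\neq0$, and $n(0)=\rk E^0+1$. Then
\begin{equation}\label{pairing}
n(\lambda)=n(\chi-\lambda),\qquad \sum_\lambda n(\lambda)=\dim M+1=\rk\D+2.
\end{equation}
The map $g\mapsto\int\log\|g|_{\ell_x}\|\,d\mu(x)$ is a homomorphism $H\to\R$
extending $\chi$. Hence
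\begin{equation}\label{character}
\text{every positive root which is not orthogonal to $\chi$ lies in $S$.}
\end{equation}

We shall use Zimmer's cocycle superrigidity theorem, in the form given
in~\cite{FM}. Let $\Ll\subset\Lh$ be a simple subalgebra of real rank at least
$2$ generated by root spaces. Over almost every ergodic component of the
corresponding group, the conformally symplectic cocycle on $\D$ is
cohomologous to the product of a representation of a covering group and a
commuting cocycle with values in a compact group. Consequently:
\begin{itemize}
\item[(SR)] the exponents of $\D$, restricted to $\La\cap\Ll$, are the weights
of a real symplectic representation of $\Ll$ of dimension $\rk\D$.
\end{itemize}

\begin{prop}\label{rootcase}
If $\dim M<d-1$, then $\chi$ is a sum of two elements of $S$ and is not a
root.
\end{prop}

\Pf If $S$ is empty, then $\Lh=\Lg$ and $\chi=0$. So $\D$ has a nonzero
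exponent, and (SR) gives $\rk\D\geq s\geq d$. If $S$ is nonempty and disjoint
from $\chi-S$, then (\ref{multiplicity}) and~(\ref{pairing}) give
$\dim M+1\geq2|S|\geq2v\geq d$. Thus $\chi\in S+S$.

Suppose that $\chi$ is a root. Then $\chi\in S$. Take $0\neq e\in\Lg_{-\chi}$.
The form $\omega_e$ pairs $\Lg_\lambda$ only with $\Lg_{\chi-\lambda}$. If
both spaces are nonzero, then $\lambda$ or $\chi-\lambda$ lies in $S$, since
$\Lg_0+\Lh$ is parabolic. Hence
\[ d\leq\rk\omega_e\leq
\sum_\lambda\min\{\dim\Lg_\lambda,\dim\Lg_{\chi-\lambda}\}
\leq\sum_\lambda n(\lambda)=\dim M+1, \]
a contradiction. \EPf

\subsection{Case of a sum of two roots}
Let $\chi\neq0$ be a sum of two roots which is not a root. Put
\[ t=\sum_{\langle\beta,\chi\rangle>0}m_\beta,\qquad
o=\sum_{\beta+\beta'=\chi}\min\{m_\beta,m_{\beta'}\}, \]
the second sum running over ordered pairs of roots. For such a pair
$\langle\beta,\beta'\rangle\geq0$, so $o\leq t$. Let $\Ll$ be the semisimple
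subalgebra generated by the $\Lg_\beta$ with $\beta\perp\chi$.

\begin{lem}\label{list}
If $2t-o<d-2$, then $(\Lg,\chi)$ appears in Table~2, up to an automorphism of
$\Lg$ preserving $\La$.
\end{lem}

{\footnotesize
\[\begin{array}{|c|c|c|c|c|}
\hline
\Lg&\chi&t=o&d&\Ll\\
\hline
\Lsl_3\C,\ \Lsl_3\Q,\ EIV\ (m=2,4,8)&2e_1-e_2-e_3&2m&4m&\Lso_{1,m+1}\\
\Lsl_4\C,\ \Lsl_4\Q\ (m=2,4)&e_1+e_2-e_3-e_4&4m&6m&(\Lso_{1,m+1})^2\\
\Lso_7\C&e_1+e_2+e_3&12&16&\Lsl_3\C\\
\Lsp_{2,2}\ (\text{as type }B_2)&2e_1&10&14&\Lsl_2\Q\\
\Lso_{p,q},\ n=p+q\geq7&2e_1&n-2&2n-6&\Lso_{p-1,q-1}\\
\Lso_n\C,\ n\geq7&2e_1&2n-4&4n-12&\Lso_{n-2}\C\\
\hline
\end{array}\]
\begin{center}
\textsc{Table 2: The cases not settled by counting roots}
\end{center}
}

\Pf We may take $\chi$ dominant. The hypothesis implies $t<d-2$. We compute
$d$ by Lemma~\ref{orbits}, with the multiplicities listed
in~\cite[Ch.~X, Table~VI]{H}. In the classical root systems, let $m$, $m'$,
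$m''$ be the multiplicities of $e_i-e_j$, $e_i$, $2e_i$. One always has $m'=0$
or $m'\geq m$, and $m''\leq m$.

\emph{Types $A_{r-1}$, $B_r$ $(r\geq2)$ and $D_r$ $(r\geq4)$.} Here
$d=(2r-2)m$ in the first type and $d=(4r-6)m+2m'$ in the other two. Table~3
lists all possible $\chi$ up to diagram automorphisms. In type $A$, the
hypothesis holds only in the second row with $r=3$ and in the third with
$r=4$, both for $m>1$. In types $B$ and $D$ we have $m=1$, except for the
complex algebras, where all roots have multiplicity $2$, and for $\Lsp_{2,2}$,
where $(m,m')=(3,4)$. The hypothesis holds only for $2e_1$ with
$(2r-4)m+m'>2$, for $e_1+e_2+e_3$ with $r=3$ and $m=m'=2$, and for the last
row in type $D_4$, which triality takes to $2e_1$. This gives Table~2.

{\footnotesize
\[\begin{array}{|c|c|c|c|}
\hline
\mbox{Type}&\chi&t&o\\
\hline
A&2e_1-2e_r&(2r-3)m&m\\
A&2e_1-e_{r-1}-e_r&(3r-7)m&2m\\
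A&e_1+e_2-e_{r-1}-e_r&(4r-12)m&4m\\
\hline
B,D&2e_1&(2r-2)m+m'&t\\
B,D&2e_1+2e_2&(4r-7)m+2m'&m\\
B&2e_1+e_2&(4r-6)m+2m'&2m\\
B,D&2e_1+e_2+e_3&(6r-13)m+3m'&2m\\
B&e_1+e_2+e_3&(6r-15)m+3m'&6m\\
B,D&e_1+e_2+e_3+e_4&(8r-26)m+4m'&6m\\
\hline
\end{array}\]
\begin{center}
\textsc{Table 3: Sums of two roots in types $A$, $B$, $D$}
\end{center}
}

\emph{Types $C_r$ $(r\geq3)$ and $BC_r$.} Here $d=(2r-2)m+m'+2m''$. If $\chi$
is $3e_1$ or $4e_1$, then $t=d-m''$ and $o\leq2m''$, so $2t-o\geq d$.
Otherwise $\chi$ has $j\geq2$ nonzero coordinates. At least
$j(j-1)/2+2j(r-j)$ of the roots $e_i\pm e_k$ contribute to $t$, and more if
these coordinates are not all equal. Their number is thus at least $2r-2$,
whence $t\geq d$, unless $\chi=2e_1+2e_2$ in $BC_2$ or $\chi=e_1+e_2+e_3$ in
$BC_3$. In these two cases $t\geq d$ follows from $m'\geq m$.

\emph{Exceptional types.} The number $t$ is the codimension of a parabolic
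subalgebra. In type $F_4$, the multiplicities $(m,m')$ of the long and short
roots are $(2,2)$ or $(1,m')$, and
\[ t\geq\min\{9m+6m',\,6m+9m'\}\geq10m+6m'-2=d-2. \]
In types $G_2$ and $E_r$, all roots have the same multiplicity $m\leq2$. We
have $t\geq d-m$ unless $\chi$ is a multiple of a minuscule weight $\varpi$ of
$E_6$ or $E_7$. In that case $\langle\chi,\varpi\rangle=2$, if the roots have
square length $2$. Then $\chi$ is $\frac32\varpi$ or $\frac43\varpi$, which is
not in the root lattice. \EPf

\subsection{The remaining cases}
The next lemma prevents two root spaces from being paired by the Levi form.

\begin{lem}\label{unpaired}
Let $\beta$, $\beta'\in S$ with $\beta+\beta'=\chi$, and let $C\subset Z_H(A)$
be a compact connected group acting irreducibly on $\Lg_\beta$ and
$\Lg_{\beta'}$. If $\beta\neq\beta'$, assume that there is no nonzero
$C$-invariant bilinear form on $\Lg_\beta\times\Lg_{\beta'}$. If
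$\beta=\beta'$, assume that there is no skew-symmetric one. Then
$\rk\D^\beta=\rk\D^{\beta'}\geq m_\beta+m_{\beta'}$.
\end{lem}

\Pf We consider measurable vector bundles over $(X,\mu)$ with an action of
$AC$. They have constant rank and satisfy the Jordan--H\"older theorem. By
Proposition~\ref{subquotient}, $V=X\times\Lg_\beta$ and
$V'=X\times\Lg_{\beta'}$ are subquotients of $E^\beta=\D^\beta$ and
$E^{\beta'}=\D^{\beta'}$. They are simple, because $A$ is ergodic and acts by
scalars on the root spaces. For the same reason, a nonzero invariant pairing
$V\times V'\to\ell$ determines a constant line of bilinear forms on
$\Lg_\beta\times\Lg_{\beta'}$. The group $C$ preserves this line, and so fixes
it pointwise.

If $\beta\neq\beta'$, it follows that $V$ and $\mathrm{Hom}(V',\ell)$ are
non-isomorphic composition factors of
$\D^\beta\cong\mathrm{Hom}(\D^{\beta'},\ell)$, and we are done. Suppose that
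$\beta=\beta'$ and $\rk\D^\beta<2m_\beta$. A maximal invariant isotropic
subbundle $N\subset\D^\beta$ has rank less than $m_\beta$, so $V$ is a
composition factor of $N^\perp/N$. This bundle has no nonzero invariant
isotropic subbundle, so it is an orthogonal sum of simple nondegenerate ones.
Then $V$ has an invariant symplectic form with values in $\ell$, a
contradiction. \EPf

\textit{Proof of Theorem~\ref{main1}.}
Optimality was shown in subsection~\ref{sub:conical}. Suppose that a contact
action is not isometric and that $\dim M<d-1$, that is, $\rk\D<d-2$. By
Proposition~\ref{rootcase}, $\chi\in S+S$ is not a root. So neither $0$ nor
$\chi$ lies in $S\cup(\chi-S)$. Summing $n(\lambda)$ over this set and using
(\ref{multiplicity})--(\ref{character}), we get
\[ \rk\D\geq2|S|-o=2t-o+2|S\cap\chi^\perp|. \]
Hence $(\Lg,\chi)$ appears in Table~2. If $S\cap\chi^\perp$ is nonempty, it is
the complement of a proper parabolic subalgebra of $\Ll$. Lemma~\ref{orbits}
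then gives $2|S\cap\chi^\perp|\geq d(\Ll')$ for a simple factor $\Ll'$ of
$\Ll$. In the six rows, $d(\Ll')$ is at least $2m$, $2m$, $8$, $8$, $2n-10$,
$4n-20$, respectively, so $\rk\D\geq d$. This is impossible, and thus
$\Ll\subset\Lh$. The roots of $\Ll$ span $\chi^\perp$ and $\chi\in S+S$, so
\[ S=\{\beta:\langle\beta,\chi\rangle>0\},\qquad|S|=t. \]
We now reach a contradiction in each case.

\emph{(a) The complex algebras in the first three rows.} Here $d=t+4$, so
$\rk\D=t$ by parity, and all exponents lie in $S\cup\{\chi\}$. Some generic
$f\in A$ makes them all negative. Its fiberwise stable manifolds are then open
in the fibers. So the set $\mathcal B$ of points whose forward $f$-orbits
equidistribute to $\mu$ has positive volume in $X$. Let $C$ be the maximal
compact torus centralizing $A$. The translates of $\mathcal B$ by different
cosets of $C\cap H$ in $C$ are disjoint. Hence this closed subgroup has
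countable index, and $C\subset H$. Write $\chi=\beta+\beta'$. The torus $C$
acts on $\Lg_\beta$ and $\Lg_{\beta'}$ by non-proportional characters, so
Lemma~\ref{unpaired} gives $\rk\D\geq t+4=d$.

\emph{(b) $\Lsl_3\Q$, $\Lsl_4\Q$, $\Lsp_{2,2}$ and $EIV$.} Let $C$ be the
connected group generated by the compact part of $\Lg_0\cap\Ll$. Write
$\chi=\beta+\beta'$ with distinct long roots. In the first three cases the two
root spaces are the irreducible modules $\Q$ or $\mathrm{Im}\,\Q$, and a
factor $\mathrm{Sp}_1$ of $C$ acts trivially on exactly one of them. In the
last case they are the two half-spin representations of $\mathrm{Spin}_8$.
Lemma~\ref{unpaired} gives $\rk\D\geq t+2m_\beta\geq d$.

\emph{(c) $\Lso_{2,n-2}$.} Define $C$ as in (b), and take $\beta=\beta'=e_1$.
Then $\Lg_\beta$ is the standard representation of $\mathrm{SO}_{n-4}$, with
$n-4\geq3$. Lemma~\ref{unpaired} gives $\rk\D\geq t+n-4=d$.

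\emph{(d) The rest of the last two rows.} Here $\Ll$ is simple of real rank at
least $2$. Put $k=n-2\geq5$. Since $e_1+e_2\in S$, the complexification of the
representation given by (SR) has an irreducible constituent $V$ with
restricted weight $e_2$. If $\Ll=\Lso_{p-1,q-1}$, then $V$ has integral
weights, so it is a nontrivial representation of $\mathrm{SO}_k\C$. Such a
representation has dimension at least $k$ and is either orthogonal or not
self-dual. Hence $V\oplus V^*$ occurs, and $\rk\D\geq2k>d$.

If $\Ll=\Lso_k\C$, then $V=V_1\otimes V_2$ is a representation of two copies
of $\Lso_k\C$. If one factor is trivial, the preceding argument applies to $V$
and to its complex conjugate, and $\rk\D\geq4k$. Otherwise $\rk\D\geq k^2$ for
$k\geq7$, and $\rk\D\geq16$ for $k=5$. For $k=6$ we have $\rk\D\geq24$, since
a product of two half-spin representations is not self-dual. In every case
$\rk\D\geq4k-6=d-2$. \EPf

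\section{Finiteness of contact and symplectic actions}

\textit{Proof of Theorem~\ref{main2}.}
The action is isometric by Theorem~\ref{main1}, and then finite by
Lemma~\ref{isometric}. The examples in subsections~\ref{sub:conical}
and~\ref{sub:nonconical} have dimensions $d-1$ and $d_u+1$. \EPf

\textit{Proof of Theorem~\ref{main3}.}
Suppose that a symplectic action is not isometric, and define $\mu$ and $S$ as
in the previous section. If $S$ is empty, then $\mu$ is $G$-invariant and has
a nonzero exponent. Statement (SR), which holds equally for the symplectic
bundle $E$, gives $\dim M\geq s$. Otherwise, $E^\beta$ is dual to $E^{-\beta}$
and $S$ is disjoint from $-S$, so (\ref{multiplicity}) gives
$\dim M\geq2|S|\geq2v$. This proves the first assertion. The second follows
from Lemma~\ref{isometric}, because $d_u\leq2v$.

An infinite action in dimension $d_u$ was given in
subsection~\ref{sub:nonconical}. Let $V$ be a nontrivial symplectic
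representation of dimension $s$. By~\cite{Mo}, it is defined over the
rationals for a suitable rational form of $\Lg$. The corresponding arithmetic
lattice preserves a lattice $V_{\mathbb Z}\subset V$, and acts symplectically
with infinite image on the torus $V/V_{\mathbb Z}$. \EPf

\end{document}
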